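# Jensen's Operator Inequality by Separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Hansen and Pedersen that characterizes operator convex functions on an arbitrary interval by Jensen's operator inequality. The essential implication is obtained without operator matrices, pinchings or averaging identities. It rests on two observations: a strongly closed convex set of operators is weakly closed, and on finitely many vectors an isometry cannot be distinguished from a unitary.

## 1. Introduction

Let $f$ be a continuous real function on an interval $I$, and let $\mathbb B(\mathfrak H)^I_{\rm sa}$ be the set of bounded self-adjoint operators on a Hilbert space $\mathfrak H$ whose spectra lie in $I$. The functional calculus assigns an operator $f(x)$ to each $x$ in this convex set, and it obeys the two rules

$$
f(u^*xu)=u^*f(x)u,\qquad f(y\oplus z)=f(y)\oplus f(z), \tag{1}
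$$

where $u$ is a unitary, possibly between different spaces. One calls $f$ *operator convex* when, for an infinite-dimensional $\mathfrak H$,

$$
f(\lambda x+(1-\lambda)y)\le \lambda f(x)+(1-\lambda)f(y) \tag{2}
$$

for all $x,y$ in $\mathbb B(\mathfrak H)^I_{\rm sa}$ and $0\le\lambda\le1$.

For such a function the scalar weights may be replaced by operators. If $\sum a_k^*a_k=\mathbf 1$, then

$$
f\Big(\sum_{k=1}^n a_k^*x_ka_k\Big)\le\sum_{k=1}^n a_k^*f(x_k)a_k. \tag{3}
$$

This is *Jensen's operator inequality*. Its forerunners are the pinching inequality of Davis [4], the extension to positive maps by Choi [3], and the contractive inequalities in [6] and [7]. Hansen and Pedersen proved (3) on an arbitrary interval in [8, Theorem 2.1], by dilating the column $(a_k)$ to a unitary matrix and averaging over roots of unity. A textbook proof by dilation is given in [11].

The shortest earlier argument known to us goes back to Davis, and is written out by Nielsen and Petz in [12, Lemma 2]. Given an isometry $v$, one splits the space by the projection $p=vv^*$ and writes the block diagonal part of $x$ as the mean of $x$ and its conjugate by $2p-\mathbf 1$. After applying (2), one uses both rules in (1) to identify a corner of the result with $f(v^*xv)$. This gives $f(v^*xv)\le v^*f(x)v$, from which (3) follows by a substitution, cf. [2, Section 4].

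Our aim is to show that none of this algebra is needed. For each vector $\xi$, the operators $z$ satisfying $(f(z)\xi|\xi)\le(f(x)v\xi|v\xi)$ form a closed convex set. It contains $u^*xu$ whenever $u$ is a unitary that agrees with $v$ at $\xi$. No weakly continuous functional separates $v^*xv$ from these operators, so the set contains $v^*xv$ as well, and this is the desired inequality.

In this argument the space is not decomposed, no particular convex combination has to be found, and only the first rule in (1) is used. That is the simplification we claim. In place of the algebra we need two elementary facts about the strong topology, which Davis' argument does not require. Both are proved in Section 3.

The closest earlier work is due to Brown, who characterized operator convexity by weak lower semicontinuity; see [1, Propositions 2.34 and 2.35] and [2, Theorem 3.1]. In [2] he obtains semicontinuity from the integral representation of operator convex functions. He then recovers the pinching inequality from a weakly convergent sequence of unitarily equivalent matrices. Our use of weak limits is essentially his, but we get semicontinuity directly from Mazur's principle that closed convex sets are weakly closed, which turns the idea into a proof from first principles. It is also known that compressions lie in the weak closure of a unitary orbit, cf. Hadwin [5]. The two topological facts are familiar from Kaplansky's density theorem [10], and the substitutions that give the remaining implications are standard. We have not found these ingredients combined in this way elsewhere. The trace inequalities of [8] are separate results and are not treated here.

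## 2. Main Results

Throughout, $\mathfrak H$ is a fixed infinite-dimensional Hilbert space, not necessarily separable.

**Theorem 2.1** (Jensen's Operator Inequality, [8]). *Let $f$ be a continuous real function on an interval $I$. The following are equivalent.*

(i) *$f$ is operator convex, that is, (2) holds on $\mathbb B(\mathfrak H)^I_{\rm sa}$.*

(ii) *The inequality (3) holds for every Hilbert space $\mathfrak K$, every $n$, all $x_1,\dots,x_n$ in $\mathbb B(\mathfrak K)^I_{\rm sa}$ and all $a_1,\dots,a_n$ in $\mathbb B(\mathfrak K)$ with $\sum a_k^*a_k=\mathbf 1$.*

(iii) *$f(v^*xv)\le v^*f(x)v$ for all $x$ in $\mathbb B(\mathfrak H)^I_{\rm sa}$ and all isometries $v$ on $\mathfrak H$.*

(iv) *$pf(pxp+s(\mathbf 1-p))p\le pf(x)p$ for all $x$ in $\mathbb B(\mathfrak H)^I_{\rm sa}$, all projections $p$ on $\mathfrak H$ and all $s$ in $I$.*

**Remark 2.2.** Condition (ii) does not mention $\mathfrak H$. Hence each of the other conditions holds on one infinite-dimensional space exactly when it holds on all of them.

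**Corollary 2.3** (Contractive Version, [7], [8]). *Assume that $0\in I$. If $f$ is operator convex and $f(0)\le0$, then (3) remains true under the weaker hypothesis $\sum a_k^*a_k\le\mathbf 1$. Conversely, if this contractive form of (3) holds on $\mathfrak H$ for a single $n$, then $f$ is operator convex and $f(0)\le0$.*

## 3. Isometries and Closed Convex Sets

**Notations.** The words *strong* and *weak* refer to the operator topologies. The spectra of finitely many elements $x_k$ of $\mathbb B(\mathfrak H)^I_{\rm sa}$ lie in a compact interval $J=[\alpha,\beta]\subset I$, and

$$
\mathbb B(\mathfrak H)^J_{\rm sa}=\{z\mid \alpha\mathbf 1\le z\le\beta\mathbf 1\}.
$$

This set is bounded, convex and weakly closed. It contains $\sum a_k^*x_ka_k$ whenever $\sum a_k^*a_k=\mathbf 1$, so all the expressions in Theorem 2.1 are defined.

**Two Standard Facts.** The following can be found in [9, Theorem 5.1.2 and Proposition 5.3.2]. We include the proofs for completeness.

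(A) *A strongly closed convex subset $\mathcal C$ of $\mathbb B(\mathfrak H)$ is weakly closed.*

Let $y$ be in the weak closure of $\mathcal C$, and let $\eta_1,\dots,\eta_m$ be vectors. In the Hilbert space $\mathfrak H^m$, the point $(y\eta_j)_j$ lies in the weak closure of the convex set $\{(z\eta_j)_j\mid z\in\mathcal C\}$. By the Hahn–Banach separation theorem it lies in the norm closure. Thus $y$ is in the strong closure of $\mathcal C$.

(B) *For a compact interval $J\subset I$, the map $z\mapsto f(z)$ is strongly continuous on $\mathbb B(\mathfrak H)^J_{\rm sa}$.*

This holds for polynomials, since multiplication is strongly continuous on bounded sets. It passes to $f$ by Weierstrass' theorem, since $\|f(z)-g(z)\|\le\sup_J|f-g|$.

**Lemma 3.1.** *Let $\mathcal C\subset\mathbb B(\mathfrak H)$ be weakly closed. Take an operator $x$, an isometry $v$ and a vector $\xi$. If $u^*xu\in\mathcal C$ for every unitary $u$ with $u\xi=v\xi$, then $v^*xv\in\mathcal C$.*

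*Proof.* Let $\mathfrak M$ be a finite-dimensional subspace containing $\xi$. The orthogonal complements of $\mathfrak M$ and $v\mathfrak M$ both have the dimension of $\mathfrak H$, so some unitary $u$ agrees with $v$ on $\mathfrak M$. Then $u^*xu\in\mathcal C$, and

$$
(u^*xu\,\eta|\zeta)=(xv\eta|v\zeta)=(v^*xv\,\eta|\zeta),\qquad \eta,\zeta\in\mathfrak M. \tag{4}
$$

As $\mathfrak M$ is arbitrary, every weak neighbourhood of $v^*xv$ meets $\mathcal C$. $\square$

## 4. Proofs and Further Results

*Proof of Theorem 2.1.* (i) $\Rightarrow$ (iii). Choose a compact interval $J\subset I$ containing the spectrum of $x$, fix a vector $\xi$, and put

$$
\mathcal C=\{z\in\mathbb B(\mathfrak H)^J_{\rm sa}\mid (f(z)\xi|\xi)\le(f(x)v\xi|v\xi)\}. \tag{5}
$$

This set is convex by (i) and strongly closed by (B), hence weakly closed by (A). If $u$ is a unitary with $u\xi=v\xi$, then $(f(u^*xu)\xi|\xi)=(f(x)v\xi|v\xi)$ by (1), so $u^*xu\in\mathcal C$. Lemma 3.1 gives $v^*xv\in\mathcal C$. Since $\xi$ was arbitrary, $f(v^*xv)\le v^*f(x)v$.

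(iii) $\Rightarrow$ (ii). Suppose first that $\mathfrak K=\mathfrak H$. Since $\mathfrak H^n\cong\mathfrak H$, condition (iii) applies to the isometry $v\colon\mathfrak H\to\mathfrak H^n$ given by $v\xi=(a_1\xi,\dots,a_n\xi)$ and to $x=x_1\oplus\dots\oplus x_n$. By (1) the resulting inequality is (3).

For a general $\mathfrak K$, take a non-zero vector $\xi$ and let $\mathfrak K_0$ be the closed span of its images under all words in the $x_k$, $a_k$ and $a_k^*$, including the empty word. This separable subspace reduces every operator in (3), and $\mathfrak K_0\otimes\mathfrak H\cong\mathfrak H$. So (3) holds for the restrictions to $\mathfrak K_0$ tensored with $\mathbf 1$. As $f(z\otimes\mathbf 1)=f(z)\otimes\mathbf 1$, it holds on $\mathfrak K_0$, and in particular when evaluated at $\xi$.

(ii) $\Rightarrow$ (iv). With $(a_1,a_2)=(p,\mathbf 1-p)$ and $(x_1,x_2)=(x,s\mathbf 1)$, the inequality (3) reads

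$$
f(pxp+s(\mathbf 1-p))\le pf(x)p+f(s)(\mathbf 1-p). \tag{6}
$$

Multiply by $p$ on both sides.

(iv) $\Rightarrow$ (i). Take $x_1,x_2$ in $\mathbb B(\mathfrak H)^I_{\rm sa}$ and $\lambda$ in $[0,1]$, and set $y=\lambda x_1+(1-\lambda)x_2$. Let $e$ be the projection of $\mathbb C^2$ onto the line through $(\lambda^{1/2},(1-\lambda)^{1/2})$. We use (iv) on $\mathbb C^2\otimes\mathfrak H\cong\mathfrak H$, with $p=e\otimes\mathbf 1$, $x=x_1\oplus x_2$ and any $s$ in $I$. Here $pxp=e\otimes y$, so $pxp+s(\mathbf 1-p)$ is a direct sum of $y$ and $s\mathbf 1$. By (1), condition (iv) becomes

$$
e\otimes f(y)\le e\otimes\big(\lambda f(x_1)+(1-\lambda)f(x_2)\big), \tag{7}
$$

which is (2). $\square$

*Proof of Corollary 2.3.* Append $a_{n+1}=(\mathbf 1-\sum a_k^*a_k)^{1/2}$ and $x_{n+1}=0$, and apply (ii). The left side of (3) is unchanged, and the right side acquires the term $f(0)a_{n+1}^2\le0$.

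For the converse, taking $a_1$ to be an isometry and the other $a_k$ to be zero gives (iii). Taking all the $a_k$ to be zero gives $f(0)\le0$. $\square$

**Weak Semicontinuity.** The same argument yields Brown's characterization without the integral representation.

**Corollary 4.1** ([1], [2]). *A continuous real function $f$ on a compact interval $J$ is operator convex if and only if $z\mapsto(f(z)\xi|\xi)$ is weakly lower semicontinuous on $\mathbb B(\mathfrak H)^J_{\rm sa}$ for every vector $\xi$.*

*Proof.* If $f$ is operator convex, the sublevel sets of these functions are convex, hence weakly closed by (B) and (A). Conversely, if the sublevel sets are weakly closed, then Lemma 3.1 applies to the sets (5) and gives condition (iii). $\square$
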